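# Provable guarantees for HNSW, including its incremental construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** HNSW builds its nearest-neighbor index by running its own heuristic search, so errors made during construction can compound. We analyze the published algorithm end to end, including incremental insertion, greedy descent and degree caps. In any metric space, HNSW with high probability returns the exact nearest neighbors of a query, at a cost polynomial in the growth rate of balls *around that query alone* and polylogarithmic in the number of points. On every data set of bounded doubling dimension, polylogarithmic parameters give exact answers to a 1−δ fraction of held-out queries. They also give (1+ε)-approximate answers to *all* queries, relative to a fixed 1−δ fraction of the data. A fast test finds the exceptional points, and indexing them recursively gives a full worst-case guarantee with near-linear preprocessing. These results hold for two of the three neighbor-selection rules in the HNSW paper. We prove that the third fails on points spread along a plane curve, even with a beam of linear width.

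## 1. Introduction

HNSW [16] is one of the most widely used nearest-neighbor indexes. Its authors argued for logarithmic query time under the assumption that each layer is an exact Delaunay graph. The algorithm does not build such graphs. Each new point finds its neighbors by searching the current index, and later insertions delete edges.

**Previous results.** Indyk and Xu [12] proved a constant approximation ratio and polylogarithmic query time, in bounded doubling dimension, for DiskANN with exhaustive "slow" preprocessing. The ratio was improved in [7]. Indyk and Xu also showed experimentally that the practical constructions, HNSW included, fail on planar inputs. They asked whether practical preprocessing is compatible with worst-case guarantees.

Other guarantees concern different graphs or idealized constructions.

- Graphs designed around nets or greedy permutations give worst-case (1+ε)-approximation with near-linear preprocessing [8, 15]. With an auxiliary structure, [6] obtains query time $2^{O(d)}\log n+\varepsilon^{-O(d)}$.
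- Exact neighborhood graphs on uniformly random data are analyzed in [14, 17].
- Bhamidi et al. [1] analyze an HNSW-inspired hierarchy for point processes on a torus. Its layers are cone graphs built from exact nearest neighbors. HENN [4] uses layers that are ε-nets.
- Faghfoor Maghrebi et al. [5] derive scaling laws under local uniformity, for graphs pruned against the whole data set. They note that polylogarithmic cost for practical indexes has been asserted without proof.

Some assumption on dimension is necessary: Daliri et al. [3] prove a linear lower bound for graph search in high dimension.

To our knowledge, no accuracy guarantee with sublinear query time was known for the graph that HNSW's own insertion procedure produces, even on uniformly random data. We prove such guarantees without a distributional assumption on the data.

We borrow two ideas. Random sampling under a bound on ball growth underlies the structures of [13, 9, 11], whose analyses assume the bound at every point. Treating the query as exchangeable with the data follows Clarkson [2]. The new ingredient is an invariant that HNSW maintains around a single point, however badly the rest of the graph is built.

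## 2. The algorithm and the results

Let $P$ be a set of $n\ge2$ distinct points in a metric space $(X,D)$. Balls $B(a,r)$ are closed. The aspect ratio $\Delta=D_{\max}/D_{\min}$ is the largest distance in $P$ divided by the smallest. The set $P$ has doubling dimension at most $d$, where $d\ge1$, if every $P\cap B(p,2r)$ with $p\in P$ is covered by $2^d$ balls of radius $r$ centered in $P$. We measure cost in distance evaluations.

### 2.1 HNSW

We restate Algorithms 1–5 of [16], with `extendCandidates` at its default value, false.

Each point gets an independent *level* with $\Pr[\text{level}\ge\ell]=b^{-\ell}$. In the notation of [16], $m_L=1/\ln b$. Layer $\ell$ is a directed graph on the inserted points of level at least $\ell$. The *height* $h$ is the largest level so far, and the *entry point* is the first inserted point of that level.

**Search** in one layer takes a target $x$, an entry set $S$ and a width $f\ge|S|$. Mark $S$ visited and set $W=C=S$. While $C$ is nonempty:

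1. Remove from $C$ a point $v$ closest to $x$. Stop if $v$ is strictly farther from $x$ than every point of $W$.
2. *Expand* $v$ by visiting each unvisited out-neighbor $u$. If $|W|<f$, or $u$ is strictly closer than the farthest point of $W$, add $u$ to $W$ and $C$. If now $|W|>f$, evict a farthest point from $W$.

The output is $W$. It always consists of $f$ closest visited points, or all of them if there are fewer. Width 1 is greedy descent.

**Query.** Starting at the entry point, search layers $h,\dots,1$ with width 1, then layer 0 with width $\mathit{ef}$. Each output is the next entry set.

**Insertion** of a point $x$ of level $m$ descends in the same way. It uses width 1 above layer $m$ and width $\mathit{efC}$ in layers $\min(m,h),\dots,0$. In each of the latter layers, a *selection rule* chooses at most $M$ points from $W$, and these are linked to $x$ in both directions. Any out-list that now exceeds the cap $M_{\max}\ge M$ is shrunk by the same rule. Layer 0 may have its own cap, in which case cost bounds refer to the larger one.

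There are three published rules for selecting at most $s$ neighbors of a point $u$ from a set of candidates.

- **Nearest** (Algorithm 3). Keep the $s$ closest.
- **Prune** (Algorithm 4). Scan the candidates by increasing distance from $u$, stopping once $s$ are kept. Keep $y$ if $D(y,u)<D(y,z)$ for every $z$ already kept.
- **Refill** (Algorithm 4 with `keepPrunedConnections`). Run Prune, then fill the unused slots with the closest discarded candidates.

Call a rule **$K$-conservative** if it keeps every candidate $y$ for which at most $K$ candidates lie in $B(u,D(u,y))$.

Nearest is $K$-conservative when $M\ge K$. Refill is $K$-conservative when $M\ge K+4^d(\log_2\Delta+2)$. Indeed, the points that Prune keeps at distances in $(r/2,r]$ from $u$ are more than $r/2$ apart, so there are at most $4^d$ of them. At most $\log_2\Delta+2$ dyadic values of $r$ occur, which leaves at least $K$ slots to refill.

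Unless stated otherwise, points are inserted in uniformly random order. Probabilities refer to this order and to the levels.

### 2.2 Results

Throughout, $\lambda\ge8$ is a power of two, and $A\ge1$ and $k\ge2$ are integers.

**Definition.** A point $a\in X$ is **$(\lambda,A,k)$-regular** for a finite set $Q$ if
$$|Q\cap B(a,\lambda r)|\le A\max\{|Q\cap B(a,r)|,\,k\}\qquad\text{for all }r\in2^{\mathbb Z}.$$

This is the expansion condition of Karger and Ruhl [13], imposed at one point.

HNSW is **tuned for $(A,k)$** if, for some integer $K$,
$$b>4A,\qquad K\ge12Abk,\qquad \mathit{efC}\ge K,$$
and its selection rule is $K$-conservative. For example, take $b=5A$ and Nearest with $M=M_{\max}=\mathit{efC}=K=60A^2k$. Put
$$\Lambda=\min\{n,\log_2\Delta+5\},\qquad \beta=2\Lambda(\ln n+4)e^{-k}.$$

**Theorem 1 (exact search in any metric).** Let $q\in X$ be $(8,A,k)$-regular for $P$, and let HNSW be tuned for $(A,k)$. With probability at least $1-\beta$, the query $q$ with any $\mathit{ef}\le k$ returns exactly its $\mathit{ef}$ nearest neighbors, up to ties, at cost $O((\log n+k)M_{\max})$.

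The same holds for any fixed insertion order such that $q$ is $(8,4A,k)$-regular for every prefix.

Suppose, for instance, that doubling a radius around $q$ multiplies the point count by at most $c$, where counts below $k$ are rounded up to $k$. Then degree $O\big(c^6\log(\log(n\Delta)/\delta)\big)$ gives failure probability $\delta$. For fixed $c,\delta$ and polynomial $\Delta$, the query costs $O(\log n\log\log n)$. With Nearest, nothing is assumed about any other point.

**Theorem 2 (recall on every doubling set).** Take any $n+1$ points with doubling dimension at most $d$ and aspect ratio at most $\Delta$, and let $\delta\in(0,1)$. Hold out a uniformly random point as the query and index the rest. If $k\ge\ln(4\Lambda(\ln n+4)/\delta)$, then HNSW can be tuned, as a function of $d,\Delta,\delta,k$ only, with
$$M,\ M_{\max},\ \mathit{efC}\ \le\ 2^{O(d)}\,\delta^{-2}\log^2(2\Delta)\,k,$$
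so that with probability at least $1-\delta$ it returns the exact $k$ nearest neighbors at cost $O((\log n+k)M_{\max})$. Either Nearest or Refill may be used.

By conditioning on the sample, this covers data and queries drawn independently from any common atomless distribution, with $d$ and $\Delta$ bounding those of the sample.

The next theorem allows arbitrary queries, including queries chosen after inspecting the index.

**Theorem 3 (all queries).** Let $\varepsilon\in(0,1]$, let $\lambda$ be the least power of two that is at least $18/\varepsilon$, and let $k=\lceil4\ln n\rceil+3$. Tune HNSW for $(A,k)$. Let $P^*$ be the set of data points that are $(\lambda,A,k)$-regular for $P$. With probability at least $1-1/n$, for **every** $x\in X$ and every $\mathit{ef}\ge1$, the best returned point $p$ satisfies
$$D(x,p)\le(1+\varepsilon)\min_{a\in P^*}D(x,a).$$
Such a point is reached within the first $O(K\log n)$ expansions.

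If $P$ has doubling dimension at most $d$, then for any $\delta\in(0,1)$ one can have $|P^*|\ge(1-\delta)n$ with
$$K=(2/\varepsilon)^{O(d)}\,\delta^{-2}\log^2(2\Delta)\log n.\tag{1}$$

If every data point has expansion rate at most $c$, then $A=\lceil c^{\log_2\lambda}\rceil$ gives $P^*=P$, with no dependence on $\Delta$.

Theorems 1–3 concern the unmodified algorithm. They also hold with a **budget** that stops each layer search of an insertion after $K$ expansions. With this budget, Nearest, and $M_{\max},\mathit{efC}=O(K)$, the expected construction cost is $O(nK^2\log n)$.

**Theorem 4 (no exceptional points).** Let $P$ have doubling dimension at most $d$, and take $K$ from (1) with $\delta=1/2$. At expected cost $O(nK^2\log n)$, one can build at most $\log_2n+1$ budgeted HNSW indexes, on subsets of total size at most $2n$, with the following property. For every $x\in X$, querying each index for $O(K\log n)$ expansions finds, with certainty, a $(1+\varepsilon)$-approximate nearest neighbor in $P$. The total query cost is $O(K^2\log^2n)$.

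This addresses the theoretical side of the question in [12], using only HNSW insertions and a local test of the resulting graph.

The conservative property cannot be dropped.

**Theorem 5 (Prune fails).** For every $\gamma>0$ there are constants $\eta,c_0,A>0$ such that, for infinitely many $n$, there are a set $P$ of $n$ points and a query $q$ in the Euclidean plane with the following properties.

- The aspect ratio is $O(n)$, and $q$ and all data points are $(8,A,2)$-regular.
- Run HNSW with Prune and any $b\ge2$, $M_{\max}\ge M\ge2$, $\mathit{efC}\ge c_0\log n$ and $\mathit{ef}\le\eta n$. With probability at least $1-\gamma$, every returned point is $\Omega(n)$ times farther from $q$ than its nearest neighbor.

Prune is the rule in the implementation tested in [12]. Theorem 5 thus proves a failure of the kind observed there.

## 3. Preliminary lemmas

**Lemma 6.** Consider a search for $x$ of width $f\ge K$, with or without the budget. Suppose $B(x,s)$ contains at most $K$ points of the layer, where $s=\infty$ is allowed. Then the output contains every point $y$ that is reachable from the entry set by a path contained in $B(x,s)$.

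*Proof.* A visited point of the ball is never refused or evicted, since that would require $f+1$ points in the ball. While $y$ is unexpanded, the first unexpanded vertex of the path therefore lies in $C\cap W$. So the stopping test fails, and the next expanded vertex lies in the ball. No vertex is expanded twice, so $y$ is expanded within $K$ expansions. ∎

Suppose the rule is $K$-conservative and $\mathit{efC}\ge K$. Lemma 6 with $s=\infty$ and induction on insertions give:
$$\text{a layer with at most $K$ points is a complete directed graph.}\tag{2}$$

Now fix a point $a\in X$, the *anchor*, and write $|x|=D(a,x)$. Let $P_t$ be the first $t$ inserted points, and let $L_\ell(t)$ be those of level at least $\ell$. Define
$$\rho_\ell(t)=\min\{r\in2^{\mathbb Z}: |P_t\cap B(a,r)|\ge kb^\ell\},$$
with $\rho_\ell(t)=\infty$ if $t<kb^\ell$. Otherwise the minimum exists because $k\ge2$. We read $B(a,\infty)$ as $X$. Note that $\rho_\ell(t)$ is nonincreasing in $t$.

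Call the anchor **good** if the following hold for all $t$ and $\ell$.

- **(G1)** $\rho_{\ell+1}(t)\ge\lambda\rho_\ell(t)$.
- **(G2)** If $\rho_\ell(t)<\infty$, some $u\in L_\ell(t)$ has $|u|\le\rho_\ell(t)$.
- **(G3)** At most $K$ points $u\in L_\ell(t)$ have $|u|\le\frac\lambda2\rho_{\ell+1}(t)$.

These conditions involve only the order and the levels. They do not refer to the graph.

**Lemma 7.** Let $a$ be $(\lambda,A,k)$-regular for $P$, and let $b>4A$ and $K\ge12Abk$. With probability at least $1-\beta$, the anchor is good and the final height is less than $\lceil\log_bn\rceil+k$. The same holds for a fixed order if $a$ is $(\lambda,4A,k)$-regular for every prefix.

*Proof.* Let $\mathcal B$ be the family of distinct nonempty sets $P\cap B(a,r)$ with $r\in2^{\mathbb Z}$. The second closest point to $a$ is at some distance $r_2\ge D_{\min}/2$, and all points lie within $r_2+D_{\max}\le3\Delta r_2$. Hence $|\mathcal B|\le\Lambda$.

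*Prefixes.* We first show that, except with probability $2\Lambda e^{-k}$, the anchor is $(\lambda,4A,k)$-regular for every $P_t$.

Fix $r$, and put $I=P\cap B(a,r)$ and $O=P\cap B(a,\lambda r)$. A violation at radius $r$ requires $I\ne P$ and $|O|>4Ak$. Regularity then gives $|I|\ge|O|/A$. For each such $I\in\mathcal B$, it suffices to consider the largest dyadic $r$ that defines it.

If $P_t$ violates the condition, put $j=\max\{|I\cap P_t|,k\}$. The first $4Aj$ points of $O$ all lie in $P_t$, so at most $j$ of them lie in $I$. For fixed $j$, this count is hypergeometric with mean at least $4j$. Chernoff bounds hold for sampling without replacement [10], so the event has probability at most $e^{-9j/8}$. Summing over $j\ge k$ and $I\in\mathcal B$ proves the claim.

Fix an order for which every prefix is regular in this sense. When $\rho_\ell(t)$ is finite, its minimality gives
$$|P_t\cap B(a,\tfrac\lambda2\rho_\ell(t))|\le4Akb^\ell<kb^{\ell+1}.\tag{3}$$
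So $\rho_{\ell+1}(t)>\frac\lambda2\rho_\ell(t)$, and (G1) follows because finite radii are powers of two. When $\rho_\ell(t)=\infty$, both (3) and (G1) are immediate.

*Levels.* Let $H=\lceil\log_bn\rceil\le\ln n+1$. For each $Q\in\mathcal B$ and $0\le\ell\le H$, we require two things.

1. If $|Q|\ge kb^\ell$, one of the first $\lceil kb^\ell\rceil$ points of $Q$ has level at least $\ell$.
2. Among the first $\lfloor4Akb^{\ell+1}\rfloor$ points of $Q$, or all of $Q$ if it is smaller, at most $K$ have level at least $\ell$.

Each requirement fails with probability at most $e^{-k}$. For the second, the mean is at most $\mu=4Akb$ and $K\ge3\mu$, so the Chernoff bound gives $e^{-\mu}$.

The first requirement implies (G2) for $\ell\le H$. The second, with (3) at $\ell+1$, implies (G3) for $\ell\le H$. For $\ell\ge H$ we have $\rho_\ell(t)=\infty$ and $|L_\ell(t)|\le|L_H(n)|\le K$, so both conditions hold there too.

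Finally, the height reaches $H+k$ with probability at most $nb^{-H-k}\le e^{-k}$. The failure probabilities sum to at most $2\Lambda(H+3)e^{-k}\le\beta$. ∎

The next lemma is a standard averaging argument.

**Lemma 8.** Let $P$ have doubling dimension at most $d$, let $Q\subseteq P$, and let $A\ge(2\lambda)^d\log_2(2\lambda\Delta)/\delta$. Then all but at most $\delta|Q|$ points $a\in Q$ satisfy $|Q\cap B(a,\lambda r)|\le A|Q\cap B(a,r)|$ for every $r\in2^{\mathbb Z}$.

*Proof.* For fixed $r$,
$$\sum_{a\in Q}\frac{|Q\cap B(a,\lambda r)|}{|Q\cap B(a,r)|}
=\sum_{y\in Q}\ \sum_{a\in Q\cap B(y,\lambda r)}\frac1{|Q\cap B(a,r)|}\le(2\lambda)^d|Q|.$$
For the inequality, partition $Q\cap B(y,\lambda r)$ into at most $(2\lambda)^d$ parts of diameter at most $r$. Each part contributes at most 1 to the inner sum.

The ratio on the left equals 1 unless $D_{\min}/\lambda\le r<D_{\max}$. This range contains at most $\log_2(2\lambda\Delta)$ dyadic radii. Apply Markov's inequality at each of them. ∎

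## 4. The ladder

This section is deterministic. Fix a good anchor, and assume that $\mathit{efC}\ge K$ and that the rule is $K$-conservative. Put $w=\lambda/6\ge4/3$, and define the *rungs*
$$Z_\ell(t)=\{u\in L_\ell(t): |u|\le w\rho_\ell(t)\}.$$
By (G2), if layer $\ell$ is nonempty then $Z_\ell(t)$ contains a point $u$ with $|u|\le\rho_\ell(t)$. Condition (G3) says that $B(a,3w\rho_{\ell+1}(t))$ contains at most $K$ points of layer $\ell$.

**Proposition 9 (ladder invariant).** After every insertion $t$, for every $\ell$, any two distinct points $u\in Z_\ell(t)$ and $v\in Z_{\ell+1}(t)$ are linked in both directions in layer $\ell$.

The idea is that a point joining a rung is very close to the anchor at the scale of every higher rung. Its insertion search therefore descends the existing ladder and finds all the neighbors needed to maintain it.

We first record what the invariant at time $t$ implies, omitting $t$ from the notation. For $\ell<h$, the *doors* of layer $\ell$ are the points of $Z_{\ell+1}$. The only door of layer $h$ is the entry point.

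**(D1)** *Every door $v$ of layer $\ell$ satisfies $|v|\le w\rho_{\ell+1}$ and has an edge in layer $\ell$ to every point of $Z_\ell\setminus\{v\}$.*

For $\ell<h$ this is the invariant. For $\ell=h$, layer $h+1$ is empty, so (G2) forces $\rho_{h+1}=\infty$. Then layer $h$ has at most $K$ points by (G3), and it is complete by (2).

**(D2)** *Suppose a width-1 search for $x$ starts at a door of layer $\ell$, and $2|x|\le(w-1)\rho_\ell$. Then it ends in $Z_\ell$.*

By (D1), after the first expansion the search has visited a point $u$ with $|u|\le\rho_\ell$. Its output $y$ is at least as close to $x$ as $u$ is. Hence
$$|y|\le|x|+D(x,u)\le2|x|+\rho_\ell\le w\rho_\ell.$$

*Proof of Proposition 9.* The case $t=1$ is vacuous. Assume the invariant at time $t$, and insert a point $x$ of level $m$. Unprimed symbols refer to time $t$ and primed symbols to time $t+1$. Radii do not increase, so $Z'_j\setminus\{x\}\subseteq Z_j$ for every $j$.

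Take distinct $u\in Z'_\ell$ and $v\in Z'_{\ell+1}$. Both lie in $B(a,w\rho'_{\ell+1})$. Every point within distance $D(u,v)$ of either of them thus lies in $B(a,3w\rho'_{\ell+1})$, which contains at most $K$ points of $L'_\ell$. Since the rule is $K$-conservative, we obtain:

> (∗) During this insertion, no selection for $u$ in layer $\ell$ discards $v$, and no selection for $v$ in layer $\ell$ discards $u$.

If $x\notin\{u,v\}$, both edges exist by induction and survive by (∗).

Otherwise, let $y$ be the member of $\{u,v\}$ other than $x$. Then $y\in Z_\ell\cup Z_{\ell+1}$, so $\ell\le h$. By (∗), it suffices to show that $y$ is in the output of the search for $x$ in layer $\ell$.

Put $i=\ell$ if $x=u$, and $i=\ell+1$ if $x=v$. Then
$$m\ge i,\qquad |x|\le w\rho'_i\le w\rho_i.$$
We show, for $j=h,h-1,\dots,\ell$, that the entry set in layer $j$ contains a door. This is true for $j=h$. Suppose it is true for $j$.

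*Case $j>m$.* The search has width 1. Since $j\ge i+1$, (G1) gives
$$2|x|\le2w\rho_j/\lambda=\rho_j/3\le(w-1)\rho_j.$$
By (D2), the output lies in $Z_j$, so it is a door of layer $j-1$.

*Case $\ell\le j\le m$.* The search has width at least $K$. Since $i\le j+1$, we have $|x|\le w\rho_{j+1}$, and therefore
$$B(a,w\rho_{j+1})\subseteq B(x,2w\rho_{j+1})\subseteq B(a,3w\rho_{j+1}).$$
The middle ball contains the door and all of $Z_j\cup Z_{j+1}$. By (G3), it contains at most $K$ points of layer $j$.

By (D1), the door reaches all of $Z_j$ in at most one step, and $Z_j$ is nonempty. By the invariant, any point of $Z_j$ reaches all of $Z_{j+1}$ in at most one more step. Lemma 6 now shows that the output contains $Z_j\cup Z_{j+1}$. In particular, it contains a door of layer $j-1$ if $j\ge1$.

The second case applies at $j=\ell$, so that output contains $y$. ∎

## 5. Exact search

**Proof of Theorem 1.** Use $q$ as the anchor, with $\lambda=8$. By Lemma 7, with probability at least $1-\beta$ it is good and $h=O(\log n+k)$. Proposition 9 then applies to the final graph.

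The query starts at a door. Suppose it enters a layer $\ell\ge1$ at a door. By (D1), after one expansion it has visited all of $Z_\ell$, which contains every point of the layer nearest to $q$. So it stops at such a point after at most one more expansion. That point is a door of layer $\ell-1$.

In layer 0, all of $Z_0$ has been visited after the first expansion. This rung includes $P\cap B(q,\rho_0)$, which has at least $\min(k,n)$ points. So $W$ already consists of $\mathit{ef}$ nearest neighbors, or of all of $P$, and no further point is admitted.

Let $r$ be the largest distance from $q$ to a point of $W$. Only admitted points within distance $r$ can still be expanded. Fewer than $\mathit{ef}$ points are strictly closer than $r$. At most $\mathit{ef}$ points at distance exactly $r$ were ever admitted, because admission to a full list requires strict improvement.

The query therefore makes at most $2h+2\mathit{ef}+1$ expansions, each of cost at most $M_{\max}$. ∎

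**Proof of Theorem 2.** Apply Lemma 8 to all $n+1$ points, with $\lambda=8$ and $A_0=\lceil2\cdot16^d\log_2(16\Delta)/\delta\rceil$. With probability at least $1-\delta/2$, the held-out point $q$ and the remaining set $P$ satisfy
$$|P\cap B(q,8r)|\le A_0\big(|P\cap B(q,r)|+1\big)\qquad\text{for all }r\in2^{\mathbb Z}.$$
Then $q$ is $(8,2A_0,k)$-regular for $P$. Apply Theorem 1 with $A=2A_0$, $b=5A$, $K=60A^2k$ and $M=M_{\max}=\mathit{efC}=2K$. Both Nearest and Refill are $K$-conservative at this degree, and the choice of $k$ gives $\beta\le\delta/2$. ∎

## 6. Guarantees for all queries

The following deterministic test examines a finished index from the viewpoint of one data point $a$. As before, $|u|=D(a,u)$.

**Audit($a$).** Let $R_{h+1}$ consist of the entry point. For $\ell=h,\dots,0$:

1. Compute
$$\sigma_\ell=\max_{v\in R_{\ell+1}}\ \min\{|u| : u=v\text{ or }v\to u\text{ is an edge of layer }\ell\}.$$
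2. If $\ell=0$, accept if $\sigma_0=0$ and reject otherwise.
3. If $\ell>0$, compute the set $R_\ell$ of points in $B(a,(1+2/\varepsilon)\sigma_\ell)$ that are reachable in layer $\ell$ from $R_{\ell+1}$ by a path whose vertices after the first all lie in this ball. Paths of length zero count. Reject as soon as more than $K$ such points are found.

The audit scans $O(K)$ out-lists per layer, so it costs $O((h+1)KM_{\max})$.

**Lemma 10.** If the audit accepts $a$, then every query $x$ visits a point within distance $(1+\varepsilon)D(x,a)$ of $x$ during its first $(h+1)(K+1)$ expansions.

*Proof.* Suppose the query enters layer $\ell$ at a point of $R_{\ell+1}$, as it does for $\ell=h$. From the end of its first expansion in this layer onward, its best point $y$ satisfies $D(x,y)\le|x|+\sigma_\ell$.

If $\sigma_\ell\le\varepsilon|x|$, we are done. This always holds for $\ell=0$.

Otherwise, each such $y$ satisfies
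$$|y|\le2|x|+\sigma_\ell<(1+2/\varepsilon)\sigma_\ell.$$
These points follow a path from the query's starting point in the layer, so they all belong to $R_\ell$. The query thus makes at most $K+1$ expansions in this layer and enters the next at a point of $R_\ell$. ∎

**Lemma 11.** If HNSW is tuned for $(A,k)$, $\lambda\ge18/\varepsilon$, and $a\in P$ is a good anchor, then the audit accepts $a$.

*Proof.* Here $w\ge3/\varepsilon\ge1+2/\varepsilon$. Suppose $R_{\ell+1}$ consists of doors of layer $\ell$, as it does for $\ell=h$. By (D1) and (G2), $\sigma_\ell\le\rho_\ell$. For $\ell>0$ it follows that $R_\ell\subseteq Z_\ell$. So $R_\ell$ consists of doors of the next layer, and $|R_\ell|\le K$ by (G3). Finally $a\in Z_0$, so (D1) gives $\sigma_0=0$. ∎

**Proof of Theorem 3.** The choice of $k$ gives $n\beta\le1/n$. By Lemma 7 and a union bound, with probability at least $1-1/n$ every point of $P^*$ is good and $h=O(\log n)$. By Lemma 11, the audit would accept all these points. For a query $x$, apply Lemma 10 to the point of $P^*$ nearest to $x$. The best distance found never increases afterwards.

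For the last claim, use Lemma 8 with $A=\lceil(2\lambda)^d\log_2(2\lambda\Delta)/\delta\rceil$, $b=5A$ and $K=60A^2k$. Since $\lambda<36/\varepsilon$, this gives (1). ∎

**Proof of Theorem 4.** Fix the parameters just chosen, with $\delta=1/2$ and the original values of $n$ and $\Delta$. Use Nearest, $M=M_{\max}=\mathit{efC}=K$, and the budget. Start with $Q=P$, and repeat the following until $Q$ is empty.

1. Draw a fresh order and fresh levels for $Q$. Restart this round if the height is at least $\lceil\log_bn\rceil+k$.
2. Build an index on $Q$ and audit every point. Restart this round if more than half are rejected.
3. Keep the index, and replace $Q$ by the set of rejected points.

By Lemma 8, at least half the points of $Q$ are regular for $Q$. By Lemmas 7 and 11, an attempt therefore succeeds with probability at least $1-1/n\ge1/2$. Each attempt costs $O(|Q|K^2\log n)$, and each success at least halves $|Q|$. This gives the stated preprocessing bounds.

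Every point of $P$ is accepted in some retained index. Apply Lemma 10 to the true nearest neighbor of the query in that index. ∎

**Exceptional points do occur in a single index.** Use Nearest with $M=M_{\max}\le\mathit{efC}$. Let one point $o$ be farther from every other point than the diameter of the others. With probability $(1-1/b)(1-(M+1)/n)$, it has level 0 and arrives after at least $M+1$ other points. By then every list in layer 0 is full. Each edge into $o$ is therefore deleted at once, and no later search visits $o$. So Theorem 3 cannot hold with $P$ in place of $P^*$.

## 7. Pruning without refilling: proof of Theorem 5

### The instance

Let $o_1,o_2,o_3$ be the vertices of a unit equilateral triangle. Consider the curve that follows the 60° arc from $o_1$ to $o_2$ centered at $o_3$, and then the 60° arc from $o_2$ to $o_3$ centered at $o_1$.

Let $\eta=g^{-2}$ for a large integer $g$, and let $n$ be a large multiple of $g^2$. Place a set $T$ of $(1-\eta)n$ points inside the first arc and a set $U$ of $\eta n$ points inside the second, dividing each arc into equal pieces. Number the points $1,\dots,n$ along the curve, from "left" to "right". Put $q$ on the segment $o_3o_1$, at distance $1/n$ from $o_3$. Implicit constants below may depend on $\eta$.

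The instance has three properties.

**(a)** *The distance from a data point strictly increases as one moves away from it along the curve.* This is clear within one arc. Let $x$ be inside the first arc, and let $y$ move along the second from $o_2$ to $o_3$. The angle $\angle xo_1y$ increases and stays below $\pi$, so $D(x,y)$ increases. The remaining case is symmetric.

**(b)** *$D(i,j)=\Theta(|i-j|/n)$ and $D(q,i)=\Theta((n+1-i)/n)$.* The arcs meet at 120°, so the curve is bi-Lipschitz to an interval. Also, every data point is farther than $2/n$ from $o_3$. This gives both estimates, and hence the claims about aspect ratio and regularity.

**(c)** *On $T$, the distance $D(q,i)$ is at least $1-1/n$ and strictly increases with $i$.* These points lie on the unit circle around $o_3$, and the angle $\angle qo_3i$ increases with $i$.

The nearest neighbor of $q$ is at distance $O(1/n)$. So it suffices to show that the query never visits $U$.

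### The graph that is built

Call two points *consecutive* in a layer if no current point of the layer lies between them. With probability $1-o(1)$, the following holds:

> Whenever $x$ is inserted into a layer and becomes consecutive to $y$, the ball $B(x,D(x,y))$ contains at most $c_0\log n$ points of that layer.

To prove this, fix $x$, $y$ and a layer. Let $J$ be the data points strictly between $x$ and $y$. Let $J^+\supseteq J$ be the data points of the ball other than $x$ and $y$. By (b), $|J^+|=O(|J|+1)$, which settles the case $J=\emptyset$.

Otherwise, list the layer's points of $J^+$ in insertion order. Given its length, this list is a uniformly random sequence of distinct points of $J^+$. The probability that it has at least $s$ entries and the first $s$ avoid $J$ is at most $(1-|J|/|J^+|)^s$. This is at most $n^{-4}$ for some $s=O(\log n)$. Take a union bound over all pairs and all layers $\ell\le2\log_2n$. The higher layers are empty except with probability $1/n$.

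On this event, we show by induction on insertions that in every layer:

- **(i)** consecutive points are linked in both directions;
- **(ii)** the endpoints of every edge were consecutive when it was created.

Consider the search that inserts $x$ into a layer. At termination, every point of $W$ has been expanded. By (i) and (a), the closest of them must be consecutive to $x$. Its expansion ensures that the other point consecutive to $x$, if there is one, has been visited. That point is in $W$ because $\mathit{efC}\ge c_0\log n$.

By (a), Prune keeps exactly the nearest candidate on each side. So $x$ is linked exactly to the points consecutive to it, and shrinking a list preserves (i). This completes the induction.

### The query is trapped

Call a point of $T$ a *gate* of layer $\ell$ if it has an edge to $U$ in that layer. Property (ii) implies:

> (†) Let $z\in T$ belong to layer $\ell$. Suppose it was inserted before all the layer's points of $U$, or before all the layer's other points of $T$. Then no gate of the layer lies to the left of $z$.

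Indeed, $z$ would already have been present when an edge passing over it was created.

Let $T'$ be the first $(1-\sqrt\eta)n$ points of the curve. We define two bad events for each layer.

- $\mathcal E_\ell$: layer $\ell$ has a point outside $T'$, and the earliest inserted one is in $U$. By symmetry, $\Pr[\mathcal E_\ell]\le\sqrt\eta$. If this event does not occur, (†) shows that the layer has no gate in $T'$.
- $\mathcal F_\ell$: layer $\ell$ has a point in $T$, and no point of layer $\ell+1$ lies to the left of the earliest inserted one, $z_\ell$.

To bound the second event, let $N$ be the number of points of $T$ in layer $\ell$. Given $N\ge1$, the rank of $z_\ell$ among them is uniform. The conditional probability of $\mathcal F_\ell$ is thus $N^{-1}\sum_{i=0}^{N-1}(1-1/b)^i\le b/N$. Since $N$ is binomial with parameters $|T|$ and $b^{-\ell}$,
$$\Pr[\mathcal F_\ell]\le2b\,\mathbb E\frac1{N+1}\le\frac{2b^{\ell+1}}{|T|}\le\frac{4b^{\ell+1}}n.$$

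Call layer $\ell$ *low* if $b^{\ell+1}\le\eta n$, *high* if $b^\ell\ge n/\eta$, and *middle* otherwise. There are at most $2+2\log_2(1/\eta)$ middle layers. We exclude the following events. The first bound uses the fact that the entry point is uniform in $P$.

| Event | Probability at most |
|---|---|
| The entry point is outside $T'$ | $\sqrt\eta$ |
| Some high layer is nonempty | $\eta$ |
| $\mathcal F_\ell$ occurs for a low layer | $8\eta$ |
| $\mathcal E_\ell$ occurs for a middle layer or layer 0 | $(3+2\log_2(1/\eta))\sqrt\eta$ |

For small $\eta$ and large $n$, these bounds and the earlier $o(1)$ sum to less than $\gamma$. Assume that none of these events occurs.

We claim that the query enters each layer at a point $v\in T'$ with no gate at or to the left of $v$. We also claim that it leaves each layer $\ell\ge1$ at the layer's leftmost point.

The top layer is not low, since otherwise $\mathcal F_h$ would occur. So it is a middle layer and has no gate in $T'$, which gives the first claim there. Whenever the first claim holds in a layer $\ell\ge1$, properties (c) and (i) force greedy descent to move left, visiting only $T$, until it reaches the leftmost point. That point $v$ lies in $T'$. If layer $\ell-1$ is a middle layer, it has no gate in $T'$. If it is low, then $v<z_{\ell-1}$ because $\mathcal F_{\ell-1}$ does not occur, and (†) applies. Both claims follow by induction.

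Finally, layer 0 has no gate in $T'$, and $\mathit{ef}\le\eta n\le|T'|$. Consider the first moment, if there is one, at which its search removes a point $y\notin T'$ from $C$. All points visited so far lie in $T$. By (c), every admitted point of $T'$ has already been expanded.

The leftmost visited point has thus been expanded, so by (i) it is point 1. If a point $i\le\mathit{ef}$ has been visited, then it was admitted and expanded, so $i+1$ has been visited too. Hence $W=\{1,\dots,\mathit{ef}\}$. These points are all strictly closer to $q$ than $y$ is, and the search stops without expanding $y$.

No gate is ever expanded, so the query never visits $U$. ∎

## 8. Limitations

The degrees we require are far above practical settings and are exponential in the dimension. The bounds are also weaker than those of purpose-built structures such as [6]; the contribution is that they hold for HNSW itself. We need $4A<b\le M/(12Ak)$, which excludes the customary choice $b=M$. Construction cost is bounded only with the budget. For arbitrary queries, we bound the time to reach a good answer, after which the search can be cut off. It remains open whether Prune satisfies an analogue of Theorem 2, and whether DiskANN's fast preprocessing does.
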